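# The Balmer spectrum of the stable category of left-right projective bimodules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Λ be a self-injective algebra with separable semisimple quotient that satisfies the finite generation condition (Fg). We classify the thick ideals of the stable category of left-right projective Λ-bimodules. They are determined by complexity, so the Balmer spectrum is a finite chain. The bimodules supported on the diagonal have spectrum Proj HH\*(Λ), and every intermediate rigid subcategory has an explicit quotient of this space as its spectrum. This answers questions of Solberg, Vashaw and Witherspoon.

## 1. Introduction

Throughout, $k$ is a field and $\Lambda$ is a finite-dimensional, non-semisimple, self-injective $k$-algebra. We assume that $S=\Lambda/\operatorname{rad}\Lambda$ is separable, which is automatic if $k$ is perfect or $S=k$. We also assume:

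**(Fg)** $\mathrm{HH}^*(\Lambda)$ is Noetherian and $\operatorname{Ext}^*_\Lambda(S,S)$ is finitely generated over it.

This holds for finite groups and finite group schemes [FS]. For Hopf algebras it is equivalent to finite generation of cohomology [Be], which is conjectured always to hold [EO].

Put $H=k\oplus\bigoplus_{i>0}\mathrm{HH}^{2i}(\Lambda)$, and let $d$ be its Krull dimension. The space $X=\operatorname{Proj}H$ is homeomorphic to $\operatorname{Proj}\mathrm{HH}^*(\Lambda)$. A finite-dimensional module $M$ has a Hochschild support $V(M)\subseteq X$ [SS, EHSST]. Its complexity $\operatorname{cx}M$ is the rate of growth of its minimal projective resolution.

Let $\mathcal L$ be the stable category of finite-dimensional bimodules that are projective on each side. It is a rigid monoidal triangulated category under $\otimes=\otimes_\Lambda$ [SVW, §3], and it acts on $\underline{\mathrm{mod}}\,\Lambda$. For $B\in\mathcal L$, put $V(B)=V(B\otimes S)$.

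A *rigid subcategory* $\mathcal K\subseteq\mathcal L$ is a thick subcategory containing $\Lambda$ and closed under $\otimes$ and both duals. The smallest is $\mathcal E=\operatorname{Thick}(\Lambda)$. *Ideals* are thick and two-sided. A *$\mathcal K$-submodule* is a thick subcategory of $\underline{\mathrm{mod}}\,\Lambda$ stable under $\mathcal K$.

A proper ideal $\mathcal P$ is *prime* if, for ideals $\mathcal I,\mathcal J$, the inclusion $\mathcal I\otimes\mathcal J\subseteq\mathcal P$ forces $\mathcal I\subseteq\mathcal P$ or $\mathcal J\subseteq\mathcal P$. The primes form the Balmer spectrum $\operatorname{Spc}\mathcal K$, with basic closed sets $\operatorname{supp}B=\{\mathcal P:B\notin\mathcal P\}$.

### Previous results

The best previous results known to me are those of Solberg, Vashaw and Witherspoon [SVW, Theorems A and B]. They concern a unipotent Hopf algebra $\Lambda=A$.

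* There is a homeomorphism $\operatorname{Spc}\mathcal E\cong\operatorname{Spc}(\underline{\mathrm{mod}}\,A)$. Assuming (Fg) and Conjecture E of Nakano–Vashaw–Yakimov [NVY], this space is $X$.
* If $\operatorname{Spc}(\underline{\mathrm{mod}}\,A)$ is Noetherian, it surjects onto $\operatorname{Spc}\mathcal K$, continuously when $\mathcal K$ has a thick generator. Also, ideals of $\mathcal L$ correspond to $\mathcal L$-submodules. The fibres of the surjection are determined when $\mathcal K$ is generated by twists of $A$ by automorphisms.
* For a $p$-group over an algebraically closed field of characteristic $p$, the space $\operatorname{Spc}\mathcal L$ has a unique closed point. It is a single point in rank one.

They leave open the points and topology of $\operatorname{Spc}\mathcal L$, whether it classifies ideals and submodules, and whether the surjection onto it is continuous.

### New results

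None of the following theorems requires a Hopf structure or unipotence.

**Theorem 1.** *The ideals of $\mathcal L$ are exactly*
$$0=\mathcal L_0\subsetneq\mathcal L_1\subsetneq\dots\subsetneq\mathcal L_d=\mathcal L,\qquad \mathcal L_c=\{B:\operatorname{cx}_{\Lambda^e}B\le c\}.$$
*All the proper ones are prime. Thus $\operatorname{Spc}\mathcal L$ has $d$ points, and its closed sets are $\{\mathcal L_0,\dots,\mathcal L_{c-1}\}$ for $0\le c\le d$. The $\mathcal L$-submodules are exactly the $d+1$ categories $\{M:\operatorname{cx}M\le c\}$.*

For example, take any finite group and any field of characteristic $p$ dividing its order. By [Q], the number of points of $\operatorname{Spc}\mathcal L$ is the $p$-rank of the group.

The ring $R=H\otimes_kH$ acts on bimodules, with $h_\ell=h\otimes1$ acting on the left and $h_r=1\otimes h$ on the right. Let $\mathcal D\subseteq\mathcal L$ consist of the bimodules on which $h_\ell-h_r$ is nilpotent for every homogeneous $h\in H$.

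**Theorem 2.** *The category $\mathcal D$ is a rigid subcategory with a thick generator $D_0$. There is a homeomorphism $\operatorname{Spc}\mathcal D\cong X$ identifying $\operatorname{supp}B$ with $V(B)$. Hochschild support classifies both the ideals of $\mathcal D$ and the $\mathcal D$-submodules by specialization-closed subsets of $X$. Moreover,*
$$V(B\otimes D_0\otimes N)=V(B)\cap V(N)\qquad(B\in\mathcal D,\ N\in\underline{\mathrm{mod}}\,\Lambda).$$

Each bimodule $B$ has a support $W(B)\subseteq\operatorname{Proj}R$. For a rigid subcategory $\mathcal K$, put $W(\mathcal K)=\bigcup_{B\in\mathcal K}W(B)$. For $\mathfrak p,\mathfrak q\in X$, write $\mathfrak p\sim\mathfrak q$ if some point of $W(\mathcal K)$ contracts to $\mathfrak p$ in the left copy of $H$ and to $\mathfrak q$ in the right copy.

**Theorem 3.** *Let $\mathcal K$ be a rigid subcategory. Assume either*

*(i) $\mathcal D\subseteq\mathcal K$, or*

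*(ii) for finite-dimensional $\Lambda$-modules, $V(M)\subseteq V(N)$ implies $M\in\operatorname{Thick}(N)$.*

*Then the following hold.*

*(a) The relation $\sim$ is an equivalence relation. Hochschild support classifies both the ideals of $\mathcal K$ and the $\mathcal K$-submodules by specialization-closed unions of equivalence classes.*

*(b) Let $\xi(\mathfrak p)$ be the largest ideal whose objects all satisfy $\mathfrak p\notin V(B)$. This defines a surjection $\xi:X\to\operatorname{Spc}\mathcal K$ whose fibres are the equivalence classes. We have $\operatorname{supp}B=\xi(V(B))$, and the sets $\xi(Z)$ with $Z\subseteq X$ closed form a basis of closed sets.*

*(c) If $\mathcal K=\operatorname{Thick}(G)$, then $\operatorname{Spc}\mathcal K$ is the topological quotient $X/{\sim}$.*

*(d) In (c), suppose $k$ is algebraically closed of characteristic $p>0$. Let $C\subseteq H$ be the categorical center, spanned by the homogeneous $h$ with $h_\ell=h_r$ on $G$. Then $C$ is finitely generated, $H$ is finite over $C$, and the comparison map of [NVY],*
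$$\rho:\operatorname{Spc}\mathcal K\to\operatorname{Proj}C,\qquad\mathcal P\mapsto\langle h:\operatorname{cone}(h)\notin\mathcal P\rangle,$$
*is a homeomorphism.*

### Comparison and scope

For a unipotent Hopf algebra with (Fg), condition (ii) follows from Conjecture E by [SVW, Theorem A(a),(b)]. It is a theorem for $p$-groups [BCR] and unipotent finite group schemes [BIKP], because their cohomology acts through Hochschild cohomology. In these cases $\xi$ is the surjection of [SVW], and Theorem 3 computes the spectrum of every rigid subcategory.

For $\mathcal K=\mathcal L$, we show that $\xi$ is continuous only when $d=1$. This answers the continuity question negatively.

Theorem 2 is a version of [SVW, Theorem A(b)] that does not need Conjecture E, with $\mathcal D$ in place of $\mathcal E$. I do not prove Conjecture E, or compute $\operatorname{Spc}\mathcal E$ from (Fg) alone. Where [SVW] assumes a Noetherian spectrum, we assume (Fg).

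## 2. Supports and Koszul objects

Write $(-)^*$ for the $k$-dual. Let $(\Gamma,Q,T)$ be one of
$$(\Lambda,H,S),\qquad(\Lambda^{op},H,S^*),\qquad(\Lambda^e,R,S\otimes_kS^*).$$
In each case $\Gamma$ is self-injective, and $T$ is semisimple and contains every simple module. The third case uses separability. The letter $Y$ denotes an arbitrary module; all other $\Gamma$-modules are finite-dimensional. Ideals, modules and localizations over $Q$ are graded, and $\dim\mathfrak p$ is the Krull dimension of $Q/\mathfrak p$.

Tensoring with classes $h:\Lambda\to\Sigma^{|h|}\Lambda$ gives central actions of $Q$ on the derived and stable categories. Put
$$[M,Y]=\bigoplus_{n\in\mathbb Z}\underline{\operatorname{Hom}}_\Gamma(M,\Sigma^nY).$$
The map $\operatorname{Ext}^*_\Gamma(M,Y)\to[M,Y]$ is $Q$-linear and bijective in positive degrees. It therefore becomes an isomorphism after localizing at any point of $\operatorname{Proj}Q$.

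We use three standard isomorphisms:
$$[B\otimes N,Y]\cong[B,Y\otimes_kN^*]\qquad(B\in\mathcal L),\tag{1}$$
$$\operatorname{Ext}^*_{\Lambda^e}(M\otimes_kL,\,Y\otimes_kL')\cong\operatorname{Ext}^*_\Lambda(M,Y)\otimes_k\operatorname{Ext}^*_{\Lambda^{op}}(L,L'),\tag{2}$$
$$\operatorname{Ext}^*_{\Lambda^{op}}(M^*,N^*)\cong\operatorname{Ext}^*_\Lambda(N,M).\tag{3}$$

For (1), apply Hom–tensor adjunction to a complete resolution of $B$, which splits as a complex of right modules. The isomorphism is natural in $B$, so $h$ corresponds to $h_\ell$. The Künneth isomorphism (2) is $R$-linear. Isomorphism (3) is $H$-linear because both sides are dual to $\operatorname{Tor}^\Lambda_*(M^*,N)$, on which $h$ acts as $M^*\otimes^{\mathbf L}h\otimes^{\mathbf L}N$.

By (Fg), (2) and (3), the $Q$-module $\operatorname{Ext}^*_\Gamma(T,T)$ is finitely generated. Hence so is every $\operatorname{Ext}^*_\Gamma(M,N)$.

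For a $Q$-module $P$, put $\operatorname{Supp}P=\{\mathfrak p\in\operatorname{Proj}Q:P_\mathfrak p\ne0\}$. Write $Z(\mathfrak a)$ for the zero set of $\mathfrak a$ in $\operatorname{Proj}Q$, and define
$$I(M)=\ker(Q\to[M,M]),\qquad\sigma(M)=Z(I(M)).$$
The support $\sigma$ is denoted $V$ for one-sided modules and $W$ for bimodules.

The set $\sigma(M)$ contains $\operatorname{Supp}[M,Y]$ and $\operatorname{Supp}[N,M]$. Since $M\in\operatorname{Thick}(T)$, we have
$$\sigma(M)=\operatorname{Supp}[M,T]=\operatorname{Supp}[T,M].$$
It follows that the objects supported in a given subset form a thick subcategory. It also follows that $\sigma(M)=\varnothing$ exactly when $M$ is projective, and that otherwise
$$\operatorname{cx}M=\max\{\dim\mathfrak p:\mathfrak p\in\sigma(M)\}.\tag{4}$$
By (3), $V(N^*)=V(N)$.

The stable category of all $\Gamma$-modules is compactly generated, with compact objects $\underline{\mathrm{mod}}\,\Gamma$. Neeman's localization theorem [Ne] gives:

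**(N)** $M\in\operatorname{Thick}(G)$ if and only if $[G,Y]=0$ implies $[M,Y]=0$ for every $Y$.

We use Koszul objects as in [BIK]. For homogeneous $z\in Q$ of positive degree, let $M/\!/z$ be the cone of $z:M\to\Sigma^{|z|}M$. Iterating defines $M/\!/\mathbf z\in\operatorname{Thick}(M)$ for a sequence $\mathbf z$. For an ideal, we use a chosen generating sequence. A module is *$\mathfrak p$-torsion* if each element is killed by a power of $\mathfrak p$.

**Lemma 4.** *Let $\mathfrak p$ be a homogeneous prime containing $\mathbf z$, and put $P=[M,Y]_\mathfrak p$.*

*(a) $\sigma(M/\!/\mathbf z)=\sigma(M)\cap Z(\mathbf z)$.*

*(b) If $P$ is nonzero and $\mathfrak p$-torsion, so is $[M/\!/\mathbf z,Y]_\mathfrak p$.*

*(c) If each $z_i$ acts injectively on $P/(z_1,\dots,z_{i-1})P$, then $[M/\!/\mathbf z,Y]_\mathfrak p\cong P/\mathbf zP$ up to shift.*

*(d) If $\sigma(M)\subseteq Z(\mathbf z)$, then $M\in\operatorname{Thick}(T/\!/\mathbf z)$.*

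*Proof.* For a single element $z$, and after localizing at any prime, there is an exact sequence, up to shifts,
$$0\to P/zP\to[M/\!/z,Y]_\mathfrak p\to\ker(z:P\to P)\to0.$$
Induction gives (b) and (c). Taking $Y=T$ and using Nakayama's lemma gives (a).

For (d), suppose $M\in\operatorname{Thick}(G)$ and $z$ is nilpotent on $M$. If $[G/\!/z,Y]=0$, then $z$ is invertible on $[G,Y]$, hence on $[M,Y]$. Thus $[M,Y]=0$, and (N) gives $M\in\operatorname{Thick}(G/\!/z)$. Under the hypothesis of (d), each $z_i$ is nilpotent on $M$, so we can iterate, starting from $G=T$. ∎

For each closed $Z\subseteq X$, choose equations $h_1,\dots,h_m$ of positive degree and put
$$\Lambda_Z=\operatorname{cone}(h_1)\otimes\dots\otimes\operatorname{cone}(h_m)\in\mathcal E,\qquad S_Z=\Lambda_Z\otimes S.$$
Then $S_Z$ is a Koszul object of $S$ on the $h_i$. Likewise, $B\otimes\Lambda_Z$ is a Koszul object of $B$ on the $(h_i)_r$.

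## 3. Bimodules as finite correspondences

Let $\Pi\subseteq\operatorname{Proj}R$ consist of the primes $\mathfrak P$ for which $R/\mathfrak P$ is finite over both copies $H_\ell$ and $H_r$ of $H$. This set is closed under specialization. Contraction gives dimension-preserving maps $\pi_\ell,\pi_r:\Pi\to X$.

The diagonal $\Delta=Z(h_\ell-h_r:h\in H)$ lies in $\Pi$. Since $R$ acts on $\Lambda$ through the multiplication $R\to H$, we have $W(\Lambda)=\Delta$. For $\Omega\subseteq\Pi$ and $Z\subseteq X$, put
$$\Omega\cdot Z=\pi_\ell(\Omega\cap\pi_r^{-1}Z).$$

Part (a) of the next lemma extends the description given for elementary abelian groups in [SVW, §5].

**Lemma 5.** *(a) A bimodule $B$ belongs to $\mathcal L$ if and only if $W(B)\subseteq\Pi$.*

*(b) For $B\in\mathcal L$ and closed $Z\subseteq X$,*
$$V(B)=\pi_\ell W(B),\qquad V(B\otimes N)\subseteq W(B)\cdot V(N),\qquad V(B\otimes S_Z)=W(B)\cdot Z.$$
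*In particular, $V(S_Z)=Z$ and $V(S)=X$.*

*(c) The support $W$ of either dual of $B\in\mathcal L$ is obtained from $W(B)$ by interchanging the factors of $R$.*

*Proof.* (a) Let $B\in\mathcal L$. By (1), the positive-degree part $P$ of $[B,S\otimes_kS^*]$ is finitely generated over $H_\ell$. The ring $R/\operatorname{ann}P$ embeds in a finite sum of shifts of $P$, so it is finite over $H_\ell$. By left-right symmetry it is finite over $H_r$. Hence $W(B)=\operatorname{Supp}P\subseteq\Pi$.

Conversely, suppose $W(B)\subseteq\Pi$. The finitely generated $R$-module
$$\operatorname{Ext}^*_{\Lambda^e}(S\otimes_k\Lambda,B)\cong\operatorname{Ext}^*_\Lambda(S,B)$$
is killed by $H_r^{>0}$, because this ideal acts as zero on $S\otimes_k\Lambda$ by (2). Its support lies in $\Pi\cap Z(H_r^{>0})=\varnothing$, so it is finite-dimensional. Thus $B$ has finite injective dimension as a left module, and is therefore projective. The right side is symmetric.

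(b) By (1) and lying over for finite ring extensions,
$$V(B\otimes N)=\pi_\ell\operatorname{Supp}[B,S\otimes_kN^*].$$
Taking $N=S$ gives the first formula. In general the support on the right lies in $W(B)\cap W(S\otimes_kN^*)$. By (2), this is contained in $W(B)\cap\pi_r^{-1}V(N)$, giving the second formula. The third follows from the first applied to $B\otimes\Lambda_Z$, using Lemma 4(a). For the last sentence, take $B=\Lambda$.

(c) On a product $B\otimes B'$ there are three commuting actions of $H$: left, middle and right. They give a homomorphism
$$H^{\otimes_k3}\to[B\otimes B',B\otimes B']\quad\text{killing }I(B)_{12}+I(B')_{23},\tag{5}$$
where subscripts indicate tensor factors.

Take $B'=B^\vee$, with coevaluation $\eta:\Lambda\to B\otimes B^\vee$. The two actions on $\Lambda$ agree, so naturality gives $h_1\eta=h_3\eta$. Hence $z_{12}\eta=(z^t)_{23}\eta$ for $z\in R$, where $t$ interchanges the factors. By adjunction, the left side vanishes exactly when $z\in I(B)$, and the right side exactly when $z^t\in I(B^\vee)$. The other dual is handled by $({}^\vee B)^\vee\cong B$. ∎

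By Lemma 5(a), $\mathcal D$ consists of all bimodules with $W(B)\subseteq\Delta$. Lemma 4(a),(d) therefore gives
$$\mathcal D=\operatorname{Thick}(D_0),\qquad D_0=(S\otimes_kS^*)/\!/\ker(R\to H).$$
The category $\mathcal D$ contains $\Lambda$, and it is closed under duals by Lemma 5(c). It is closed under $\otimes$ because $h_1-h_3=(h_1-h_2)+(h_2-h_3)$ is a sum of commuting nilpotents. So $\mathcal D$ is a rigid subcategory.

## 4. The generation theorem

This is the main step. The idea is to cut the bimodule $M\otimes_kS^*$ down to the diagonal. A Noether normalization supplies equations that act as a regular sequence, so the cut preserves the cohomology we need.

**Proposition 6.** *For every $N\in\underline{\mathrm{mod}}\,\Lambda$,*
$$\operatorname{Thick}(D_0\otimes N)=\{M:V(M)\subseteq V(N)\}.$$

*Proof.* Lemma 5(b) gives the inclusion from left to right. For the converse, let $V(M)\subseteq V(N)$. By (N), it suffices to derive a contradiction from a module $Y$ with
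$$[D_0\otimes N,Y]=0,\qquad[M,Y]\ne0.$$

*Step 1: choose a prime.* The support of $[M,Y]$ is nonempty. Otherwise $[M,Y]$ would be $H^{>0}$-torsion, and Lemma 4(b) would give $[M/\!/H^{>0},Y]\ne0$. This is impossible, since $M/\!/H^{>0}$ has empty support.

Choose $\mathfrak p\in\operatorname{Supp}[M,Y]$ minimal under inclusion. Then $P=[M,Y]_\mathfrak p$ is nonzero and $\mathfrak p$-torsion.

Since $\mathfrak p\in V(M)\subseteq V(N)$, the module $N'=N/\!/\mathfrak p$ has support $Z(\mathfrak p)$. Thus $E=[S^*,N'^*]_\mathfrak p$ is also nonzero and $\mathfrak p$-torsion. As $N'\in\operatorname{Thick}(N)$ and $\mathcal D=\operatorname{Thick}(D_0)$, formula (1) gives
$$[B,Y\otimes_kN'^*]=0\quad\text{for all }B\in\mathcal D.\tag{6}$$

Let $\mathfrak P\in\Delta$ be the inverse image of $\mathfrak p$ under $R\to H$. Localizing (2) gives
$$[M\otimes_kS^*,\,Y\otimes_kN'^*]_\mathfrak P\cong(P\otimes_kE)_\mathfrak P.$$

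*Step 2: a regular sequence.* Let $c=\dim\mathfrak p$. Choose homogeneous $x_1,\dots,x_c\in H$ lifting a Noether normalization of $H/\mathfrak p$. Let $K$ be obtained from $k[\mathbf x]$ by inverting all nonzero homogeneous elements. Since $k[\mathbf x]\cap\mathfrak p=0$, both $P$ and $E$ are graded $K$-modules. They are therefore free over $K$ and flat over $k[\mathbf x]$.

Put $z_i=(x_i)_\ell-(x_i)_r\in\mathfrak P$. On $k[\mathbf x]\otimes_kE$, the $z_i$ are monic linear polynomials in distinct variables. So they form a regular sequence with quotient $E$. Apply the exact functor $P\otimes_{k[\mathbf x]}-$. We find that each $z_i$ acts injectively on $P\otimes_kE$ modulo its predecessors, and that the final quotient is $P\otimes_{k[\mathbf x]}E=P\otimes_KE$.

For $B_1=(M\otimes_kS^*)/\!/\mathbf z$, Lemma 4(c) now gives, up to shift,
$$[B_1,Y\otimes_kN'^*]_\mathfrak P\cong(P\otimes_KE)_\mathfrak P.\tag{7}$$

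*Step 3: the module (7) is nonzero and $\mathfrak P$-torsion.* Put $\kappa=H_\mathfrak p/\mathfrak pH_\mathfrak p$. Being nonzero and torsion, $P$ and $E$ each contain a shift of $\kappa$. So $P\otimes_KE$ contains a shift of $\kappa\otimes_K\kappa$. This surjects by multiplication onto the $R$-module $\kappa$, and $\kappa_\mathfrak P\ne0$. Hence (7) is nonzero.

Next, $P\otimes_KE$ is torsion for the ideal $\mathfrak a=(\mathfrak p_\ell,\mathfrak p_r,\mathbf z)\subseteq\mathfrak P$. The ring
$$R/\mathfrak a=H/\mathfrak p\otimes_{k[\mathbf x]}H/\mathfrak p$$
is finite over $k[\mathbf x]$, so it has dimension at most $c$. Since $\dim\mathfrak P=c$, the prime $\mathfrak P$ is minimal over $\mathfrak a$. Thus (7) is $\mathfrak P$-torsion.

*Step 4: conclusion.* Put $B=B_1/\!/\mathfrak P$. Then $W(B)\subseteq Z(\mathfrak P)\subseteq\Delta$, so $B\in\mathcal D$. By Step 3 and Lemma 4(b), $[B,Y\otimes_kN'^*]_\mathfrak P\ne0$. This contradicts (6). ∎

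Consequently, either hypothesis of Theorem 3 implies:

**(∗)** If $V(M)\subseteq V(N)$, then $M\in\operatorname{Thick}(D\otimes N)$ for some $D\in\mathcal K\cap\mathcal D$.

In case (i) take $D=D_0$, and in case (ii) take $D=\Lambda$.

## 5. Ideals are detected on simple modules

An analogue of the next lemma is proved with Rickard idempotents in [SVW, §4.3]. We give a direct proof using Balmer's tensor-nilpotence argument [Ba] and the ghost lemma.

**Lemma 7.** *Let $\mathcal K$ be a rigid subcategory and let $B,B'\in\mathcal K$. If $B\otimes S\in\operatorname{Thick}(B'\otimes S)$, then $B\in\operatorname{Thick}(B'\otimes\mathcal K)$.*

*Proof.* Complete the coevaluation to a triangle in $\mathcal K$,
$$F\xrightarrow{\phi}\Lambda\to B'\otimes B'^\vee.$$
The coevaluation becomes a split monomorphism after applying $-\otimes B'$, so $\phi\otimes B'=0$.

The modules $M$ with $\phi^{\otimes n}\otimes M=0$ for some $n$ form a thick subcategory. Indeed, suppose $\phi^{\otimes n}$ kills the ends of a triangle $M'\to M\to M''$. Then $\phi^{\otimes n}\otimes M$ factors through $M'$, and naturality gives $\phi^{\otimes2n}\otimes M=0$. This subcategory contains $B'\otimes S$, so $\phi^{\otimes n}\otimes B\otimes S=0$ for some $n$.

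Consider the composable maps
$$f_j=F^{\otimes nj}\otimes\phi^{\otimes n}\otimes B\qquad(j\ge0).$$
Each satisfies $f_j\otimes S=0$. By (1), each induces zero on $[-,S\otimes_kS^*]$, hence on $[-,Y]$ for every finite-dimensional semisimple bimodule $Y$.

Induction along the radical filtration shows that a composite of $m$ such maps induces zero on $[-,Y]$ when $Y$ is finite-dimensional of Loewy length at most $m$. Take $Y=B$ and evaluate on its identity. We obtain $\phi^{\otimes nm}\otimes B=0$ for some $m$.

Thus $B$ is a summand of $\operatorname{cone}(\phi^{\otimes nm})\otimes B$. By the octahedral axiom, this object is an iterated extension of the objects $B'\otimes B'^\vee\otimes F^{\otimes j}\otimes B$, all of which lie in $B'\otimes\mathcal K$. ∎

## 6. The classifications

### Proof of Theorem 3(a)–(c)

Let $\mathcal U$ be the set of specialization-closed $U\subseteq X$ with $W(\mathcal K)\cdot U\subseteq U$. It is closed under unions and intersections. For $U\in\mathcal U$, put
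$$\mathcal M_U=\{M:V(M)\subseteq U\},\qquad\mathcal I_U=\{B\in\mathcal K:V(B)\subseteq U\}.$$

*Submodules.* By Lemma 5(b), $\mathcal M_U$ is a submodule. It contains $S_Z$ exactly when $Z\subseteq U$, so it determines $U$.

Conversely, let $\mathcal M$ be a submodule and put $U=\bigcup_{N\in\mathcal M}V(N)$. A closed subset of $U$ has finitely many generic points, so it lies in $V(N)$ for a single $N\in\mathcal M$. By (∗), $\mathcal M$ contains every module supported in $U$. In particular it contains $S_Z$ for closed $Z\subseteq U$, and hence $B\otimes S_Z$ for $B\in\mathcal K$. Lemma 5(b) gives $U\in\mathcal U$, and $\mathcal M=\mathcal M_U$.

*The equivalence relation.* The relation is reflexive because $W(\Lambda)=\Delta$. It is symmetric by Lemma 5(c), and it preserves dimension.

For closed $Z$, the set $\langle Z\rangle=W(\mathcal K)\cdot Z$ is the support of the submodule $\operatorname{Thick}(\mathcal K\otimes S_Z)$. It is therefore the smallest member of $\mathcal U$ containing $Z$. Write $\langle\mathfrak q\rangle=\langle Z(\mathfrak q)\rangle$. Proper specializations of $\mathfrak q$ have smaller dimension, so
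$$\mathfrak p\in\langle\mathfrak q\rangle\quad\Longrightarrow\quad\mathfrak p\sim\mathfrak q\ \text{ or }\ \dim\mathfrak p<\dim\mathfrak q.\tag{8}$$
If $\mathfrak p\sim\mathfrak q\sim\mathfrak r$, then $\mathfrak p\in\langle\mathfrak r\rangle$ and the dimensions agree. Thus $\mathfrak p\sim\mathfrak r$.

*Ideals.* The category $\mathcal I_U$ is a left ideal because $\mathcal M_U$ is a submodule. It is a right ideal because $B\otimes N\in\operatorname{Thick}(B\otimes S)$ for all $N$. It contains $\Lambda_Z$ exactly when $Z\subseteq U$, so it determines $U$.

For any ideal $\mathcal I$, the category $\operatorname{Thick}(\mathcal I\otimes S)$ is a submodule $\mathcal M_U$, and $\mathcal I\subseteq\mathcal I_U$. If $B\in\mathcal I_U$, then $B\otimes S\in\operatorname{Thick}(B'\otimes S)$ for some $B'\in\mathcal I$. Lemma 7 gives $B\in\mathcal I$. This proves (a).

*Primes.* Every $B$ is a summand of $B\otimes B^\vee\otimes B$. Hence an ideal contains $\mathcal I\otimes\mathcal J$ if and only if it contains $\mathcal I\cap\mathcal J$. So $\mathcal I_U$ is prime exactly when $U\ne X$ and, for $U_1,U_2\in\mathcal U$,
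$$U_1\cap U_2\subseteq U\quad\Longrightarrow\quad U_1\subseteq U\ \text{ or }\ U_2\subseteq U.$$
Let $U_\mathfrak p$ be the largest member of $\mathcal U$ not containing $\mathfrak p$. It has this property, and $\xi(\mathfrak p)=\mathcal I_{U_\mathfrak p}$.

Conversely, let $\mathcal I_U$ be prime, and choose $\mathfrak p\notin U$ of least dimension. Then $U\subseteq U_\mathfrak p$. No point equivalent to $\mathfrak p$ lies in $U_\mathfrak p$, so (8) gives $\langle\mathfrak p\rangle\cap U_\mathfrak p\subseteq U$. Since $\langle\mathfrak p\rangle\not\subseteq U$, we get $U=U_\mathfrak p$. Thus $\xi$ is surjective.

We have $U_\mathfrak p=U_\mathfrak q$ exactly when $\mathfrak p$ and $\mathfrak q$ belong to the same members of $\mathcal U$. By (8), this means $\mathfrak p\sim\mathfrak q$.

*Topology.* We have $B\notin\xi(\mathfrak p)$ exactly when $\mathfrak p\in\langle V(B)\rangle$. Hence $\operatorname{supp}B=\xi(V(B))$. Every closed set $Z$ equals $V(\Lambda_Z)$, which proves (b) and shows that $\xi$ is a closed map.

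If $\mathcal K=\operatorname{Thick}(G)$, then $W(\mathcal K)=W(G)$. So $\xi^{-1}\xi(Z)=V(G\otimes S_Z)$ is closed for every closed $Z$. Thus $\xi$ is a continuous closed surjection, proving (c). ∎

### Proof of Theorem 2

Section 3 shows that $\mathcal D=\operatorname{Thick}(D_0)$ is a rigid subcategory. Since $W(\mathcal D)=\Delta$, the relation $\sim$ is equality. Theorem 3(a)–(c) gives the homeomorphism and both classifications.

Proposition 6 and Lemma 4(d) give $\operatorname{Thick}(D_0\otimes N)=\operatorname{Thick}(S_{V(N)})$. By Lemma 5(b), for every $B\in\mathcal L$,
$$V(B\otimes D_0\otimes N)=W(B)\cdot V(N).$$
For $B\in\mathcal D$, the right side is $V(B)\cap V(N)$. ∎

### Proof of Theorem 1

First we show that $W(\mathcal L)=\Pi$. We have $V(S)=V(S^*)=X$. An external tensor product of finitely generated $H$-modules with full support has full support over $R$. So (2) gives $W(S\otimes_kS^*)=\operatorname{Proj}R$. For $\mathfrak P\in\Pi$, the bimodule $(S\otimes_kS^*)/\!/\mathfrak P$ therefore has support $Z(\mathfrak P)\subseteq\Pi$. Lemma 5(a) now gives $W(\mathcal L)=\Pi$.

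Next let $\mathfrak p,\mathfrak q\in X$ have the same dimension $c$. Choose homogeneous Noether normalizations of $H/\mathfrak p$ and $H/\mathfrak q$. After replacing the parameters by powers, they all have the same degree. Both rings are then finite graded extensions of one polynomial ring $k[\mathbf t]=k[t_1,\dots,t_c]$.

The ring $H/\mathfrak p\otimes_{k[\mathbf t]}H/\mathfrak q$ is a graded quotient of $R$. It is finite over $k[\mathbf t]$ and has positive generic rank, so it has a minimal prime of dimension $c$. This prime is homogeneous and defines a point $\mathfrak P\in\Pi$. Its contractions have dimension $c$ and contain $\mathfrak p$ and $\mathfrak q$, so they equal $\mathfrak p$ and $\mathfrak q$. Therefore
$$\mathfrak p\sim\mathfrak q\iff\dim\mathfrak p=\dim\mathfrak q.$$

A point of dimension $c$ specializes to points of every dimension $1,\dots,c$. Hence $\mathcal U$ consists of the $d+1$ distinct sets $\{\mathfrak p:\dim\mathfrak p\le c\}$, for $0\le c\le d$. By (4) and Lemma 5(b), $\operatorname{cx}_{\Lambda^e}B=\operatorname{cx}(B\otimes S)$. The theorem now follows from Theorem 3(a),(b). ∎

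Explicitly, $\xi(\mathfrak p)=\mathcal L_{\dim\mathfrak p-1}$. The inverse image of the closed point $\mathcal L_0$ is the set of closed points of $X$. For $d\ge2$, this is a proper dense subset, so $\xi$ is not continuous.

## 7. Proof of Theorem 3(d)

We use the affine case of a theorem of Kollár [Ko, Definition 4 and Theorem 6].

> Let $\widetilde X$ be a reduced affine scheme of finite type over an algebraically closed field $k$ of positive characteristic. Let $\Theta\subseteq\widetilde X\times\widetilde X$ be a reduced closed subscheme, finite over each factor, whose $k$-points form an equivalence relation. Let $O\subseteq k[\widetilde X]$ be the ring of functions constant on equivalence classes. Then $k[\widetilde X]$ is finite over $O$, and $O$ separates the classes.

Choose $n$ so that the Veronese algebra $H^{(n)}=\bigoplus_iH^{ni}$ is generated by $H^n$. Let $\widetilde X$ be its reduced spectrum, an affine cone over $X$. A nonzero $k$-point $u$ of $\widetilde X$ determines a closed point $\bar u\in X$.

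For $B\in\mathcal L$, let $\widetilde W(B)$ be the image of the affine zero set of $I(B)$ under the finite map $\operatorname{Spec}R_{\rm red}\to\widetilde X\times\widetilde X$. This is a closed cone, finite over each factor. It contains a nonzero point exactly when $B\ne0$. By finiteness, a point $(u,v)$ of it has $u=0$ exactly when $v=0$.

The algebra $H^{\otimes_k3}/(I(B)_{12}+I(B')_{23})$ is finite over its outer factors. So (5) and lying over give the following inclusion, where $\circ$ is composition of relations:
$$\widetilde W(B\otimes B')\subseteq\widetilde W(B)\circ\widetilde W(B').\tag{9}$$

*Step 1: $\Theta=\widetilde W(G)$ is an equivalence relation.* It contains $\widetilde W(B)$ for every $B\in\mathcal K$. Taking $B=\Lambda$ gives reflexivity, and Lemma 5(c) gives symmetry.

For transitivity, let $(u,v),(v,w)\in\Theta$. We may assume all three coordinates are nonzero. Lift $(u,v)$ to a zero of $I(G)$, and let $\mathfrak P$ be the homogeneous prime defining the closure of its $k^\times$-orbit. Then $B=G/\!/\mathfrak P$ lies in $\mathcal K$, and $\widetilde W(B)$ is the line $k\cdot(u,v)$. Similarly, choose $B'\in\mathcal K$ with $\widetilde W(B')=k\cdot(v,w)$.

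We have $V(B'\otimes S)=\{\bar v\}$. By (∗), there is $D\in\mathcal K\cap\mathcal D$ with $S_{\{\bar v\}}\in\operatorname{Thick}(D\otimes B'\otimes S)$. Since $V(B\otimes S_{\{\bar v\}})=\{\bar u\}$ is nonempty, $B\otimes D\otimes B'\ne0$.

The cone $\widetilde W(D)$ lies in the diagonal. By (9), the nonzero cone $\widetilde W(B\otimes D\otimes B')$ lies in the line $k\cdot(u,w)$, and hence equals it. Thus $(u,w)\in\Theta$.

*Step 2: finiteness.* Let $O$ be as in Kollár's theorem. It is graded because $\Theta$ is a cone. Let $h\in H^{(n)}$ be a homogeneous lift of an element of $O$. By the Nullstellensatz, $h_\ell-h_r$ is nilpotent modulo $I(G)$. For large $e$,
$$(h^{p^e})_\ell-(h^{p^e})_r=(h_\ell-h_r)^{p^e}\in I(G),$$
so $h^{p^e}\in C$.

Since $H$ is finite over $H^{(n)}$ and $H^{(n)}_{\rm red}$ is finite over $O$, it follows that $H$ is integral, hence finite, over $C$. The Artin–Tate lemma shows that $C$ and $O$ are finitely generated. Contraction gives a finite surjection $f:X\to\operatorname{Proj}C$.

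*Step 3: the fibres of $f$.* For $h\in C$, every point of $W(G)$ contains $h_\ell-h_r$. Hence $\mathfrak p\sim\mathfrak q$ implies $f(\mathfrak p)=f(\mathfrak q)$.

Conversely, suppose $f(\bar u)=f(\bar v)$ for two closed points. By Step 2, the same homogeneous elements of $O$ vanish at $u$ and at $v$. Their images in $\operatorname{Spec}O$ therefore lie in one $k^\times$-orbit. Since $O$ separates classes, $(u,\lambda v)\in\Theta$ for some $\lambda\in k^\times$. So $\bar u\sim\bar v$.

For closed $Z\subseteq X$, the closed sets $\langle Z\rangle\subseteq f^{-1}f(Z)$ thus have the same closed points, and so are equal. If $f(\mathfrak p)=f(\mathfrak q)$ for arbitrary points, then $\mathfrak p\in\langle\mathfrak q\rangle$. Also $\dim\mathfrak p=\dim\mathfrak q$, because $f$ is finite. By (8), $\mathfrak p\sim\mathfrak q$.

*Step 4: conclusion.* The maps $f$ and $\xi$ are continuous closed surjections with the same fibres. They induce a homeomorphism $\operatorname{Spc}\mathcal K\cong\operatorname{Proj}C$.

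For homogeneous $h\in C$ of positive degree, $V(\operatorname{cone}h)=Z(h)$ is a union of equivalence classes. Hence $\operatorname{cone}(h)\notin\xi(\mathfrak p)$ exactly when $h\in\mathfrak p$. So $\rho\circ\xi=f$, and the homeomorphism is $\rho$. ∎
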